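# A short proof of the noise-level-aware minimax theorem for Besov classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVore, Nowak, Parhi, Petrova and Siegel determined the minimax $L_q$ risk for recovering a Besov function from $m$ noisy samples, uniformly in $m$ and in the noise level $\sigma$. We give a short proof of their theorem, including its deviation inequality, in their full range of parameters. At each scale we soft-threshold the data just enough to bring it into an $L_p$ ball. A deterministic lemma and Hölder's inequality then reduce the upper bound to the moments of one Gaussian variable and two geometric series. The estimator does not use $\sigma$. The exponent in the deviation inequality improves from less than $2$ to $2+d/s$, which is best possible.

## 1. Introduction

### The theorem

Let $\Omega=(0,1)^d$, $0<p,\tau\le\infty$, $s>d/p$ and $r=\lfloor s\rfloor+1$. Write $\|\cdot\|_p$ for the (quasi-)norm of $L_p(\Omega)$. The modulus of smoothness is $\omega_r(f,t)_p=\sup_{|z|\le t}\|\Delta_z^rf\|_p$, where the $r$-th difference is integrated over those $x$ with $[x,x+rz]\subset\Omega$. The unit ball $K$ of $B^s_\tau(L_p(\Omega))$ consists of the $f\in C(\overline\Omega)$ with
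$$
\|f\|_p+\Big(\int_0^1\big[t^{-s}\omega_r(f,t)_p\big]^\tau\,\frac{dt}{t}\Big)^{1/\tau}\le 1,
$$
with a supremum when $\tau=\infty$.

We observe $y_i=f(x_i)+\eta_i$ at sites $x_1,\dots,x_m\in\overline\Omega$, where the $\eta_i$ are independent $\mathcal N(0,\sigma^2)$ and $\sigma\ge0$. An estimator $\hat f$ is a measurable function of $y$ with values in $L_q(\Omega)$. The minimax risk $R_m(K;\sigma)_q$ is the infimum of $\sup_{f\in K}\mathbb E\|f-\hat f\|_q$ over all sites and estimators. Put
$$
\gamma=\frac sd-\Big(\frac1p-\frac1q\Big)_+,\qquad
\varepsilon=\Big(\frac{\sigma^2}{m}\Big)^{\frac{s}{2s+d}},\qquad
G_n=\{0,2^{-n},\dots,1-2^{-n}\}^d .
$$

**Theorem.** *Let $1\le q<p(1+2s/d)$.*

**(a)** *For every $m\ge1$ there are sites, equal to $G_n$ when $m=2^{nd}$, and an estimator $\hat f$ such that for all $f\in K$, $\sigma\ge0$ and $t\ge0$,*
$$
\mathbb P\big(\|f-\hat f\|_q\ge C(m^{-\gamma}+t\varepsilon)\big)\le C\exp(-t^{2+d/s}), \tag{1}
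$$
$$
\mathbb E\|f-\hat f\|_q\le C\big(m^{-\gamma}+\min\{1,\varepsilon\}\big). \tag{2}
$$
*The constant $C$ depends only on $s,p,q,d$. The estimator does not depend on $\sigma$, and if $p<\infty$ it does not depend on $q$.*

**(b)** *For all $m\ge1$, all $\sigma\ge0$, all sites and all estimators,*
$$
\sup_{f\in K}\mathbb E\|f-\hat f\|_q\ge c\big(m^{-\gamma}+\min\{1,\varepsilon\}\big),
$$
*where $c>0$ depends only on $s,p,q,\tau,d$. This part holds for all $1\le q\le\infty$.*

*Consequently $R_m(K;\sigma)_q\asymp m^{-\gamma}+\min\{1,\varepsilon\}$, uniformly in $m$ and $\sigma$.*

### Previous results

For fixed $\sigma>0$ the rate goes back to Donoho and Johnstone [8] and Delyon and Juditsky [4]. For $\sigma=0$ see Novak and Triebel [13] and Bonito, DeVore, Petrova and Siegel [2].

The uniform rate is due to DeVore, Nowak, Parhi, Petrova and Siegel [5, Theorems 1–3]. They prove (1) with right side $Ce^{-ct^\alpha}$ for each
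$$
0<\alpha<2-\frac{d(q-p)_+}{sp},
$$
using an estimator that depends on $\sigma$, $q$ and $\alpha$. Since $t^{2+d/s}\ge t^\alpha-1$, the theorem above contains all three of their theorems.

To my knowledge, [5] is the only earlier proof of the full statement. Liautaud, Gaillard and Wintenberger [11] use online learning to obtain high-probability bounds that adapt to $\sigma$, for $L_2$ loss, random design and $p\ge1$.

### What is new

The main contribution is the proof. In [5] the thresholds are prescribed in terms of $\sigma$, and the noise that survives them must be analysed. Here the data determine the thresholds, and the nonlinear step obeys an inequality valid for every realization of the noise (Lemma 1). The other steps are also shortened.

| Step | In [5] | Here |
|---|---|---|
| Local fits | Discrete orthonormal polynomials and a norm equivalence uniform in the grid (§2.4, App. A) | Averages of Lagrange interpolants |
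| One scale | Tail bounds for thresholded Gaussian vectors (§4, App. B) | Lemma 1 and Hölder's inequality |
| Summing scales | A threshold schedule and a weighted union bound over three ranges of scales (§5, App. C) | Two geometric series and one use of Markov's inequality |
| Lower bound | A packing lemma, a Fano-type lemma and the cited noiseless bound (§6, App. D) | One sign-flipping argument for both terms |

The same argument gives the optimal exponent in (1), and a single estimator for all $\sigma$ and, when $p<\infty$, all admissible $q$.

Several ideas are borrowed. The multiscale piecewise polynomial framework is that of [5]. Soft thresholding and its analysis under deterministic noise appear in Donoho [7]. That truncation gives near-optimal decompositions between Lebesgue spaces is familiar in interpolation theory [10]. Bounding a risk by interpolating between a smoothness norm and a noise norm goes back to Nemirovski [12]; see also [3, 9, 14]. The lower bound uses Assouad's method [1].

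### The one quoted result

Let $\mathcal D_k$ be the partition of $[0,1)^d$ into half-open dyadic cubes of side $2^{-k}$. Put $\nu=2^r$. Let $\mathcal S_k$ be the space of functions that agree on each $I\in\mathcal D_k$ with a polynomial of degree less than $\nu$ in each variable.

Apart from textbook facts, we use only the classical Whitney–Jackson estimate [6, §4]: for $0<p<\infty$, $f\in L_p(\Omega)$ and $k\ge0$,
$$
\inf_{S\in\mathcal S_k}\|f-S\|_p\le C(r,p,d)\,\omega_r(f,2^{-k})_p. \tag{J}
$$
It holds already for degree less than $r$. It involves neither samples nor noise, and [5, §2.3] also takes it as known.

We write $\lesssim$ for inequalities whose constants depend only on $s,p,q,d$. In Section 5 they may also depend on $\tau$.

## 2. Shrinking into a ball

In this section functions are defined on any probability space, and $0<p<\infty$. We use the elementary inequality
$$
\|g+h\|_p^p\le2^p\big(\|g\|_p^p+\|h\|_p^p\big). \tag{3}
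$$
Let $T_\lambda z=\operatorname{sign}(z)(|z|-\lambda)_+$ be soft thresholding, applied pointwise, and put $\kappa=2^{1+1/p}$. For a bounded function $z$ and $\rho>0$, define
$$
\operatorname{Sh}_\rho z=T_\lambda z,\qquad\text{where $\lambda\ge0$ is the least number with }\|T_\lambda z\|_p\le\kappa\rho .
$$
The function $\lambda\mapsto\|T_\lambda z\|_p$ is continuous, nonincreasing and eventually zero. So this $\lambda$ exists, and if it is positive then $\|T_\lambda z\|_p=\kappa\rho$.

**Lemma 1.** *Let $g,\xi$ be bounded, with $\|g\|_p\le\rho$. Then $e=\operatorname{Sh}_\rho(g+\xi)-g$ satisfies*
$$
\|e\|_p\le\kappa^2\rho,\qquad \|e\|_u\le2\|\xi\|_u\quad\text{for all }\max\{1,p\}\le u<\infty .
$$

*Proof.* The first bound follows from (3). Since $T_\lambda$ is $1$-Lipschitz,
$$
|e|\le|T_\lambda(g+\xi)-T_\lambda g|+|T_\lambda g-g|\le|\xi|+\min\{|g|,\lambda\}.
$$
It remains to show that $\|\min\{|g|,\lambda\}\|_u\le\|\xi\|_u$, and we may assume $\lambda>0$. Pointwise we have $|T_\lambda(g+\xi)|\le|g|+|\xi|\mathbf 1_{|\xi|>\lambda}$, so (3) gives
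$$
2^{p+1}\rho^p=\|T_\lambda(g+\xi)\|_p^p\le2^p\Big(\rho^p+\int_{|\xi|>\lambda}|\xi|^p\Big).
$$
Thus $\rho^p\le\int_{|\xi|>\lambda}|\xi|^p$, and
$$
\int\min\{|g|,\lambda\}^u\le\lambda^{u-p}\rho^p\le\lambda^{u-p}\int_{|\xi|>\lambda}|\xi|^p\le\int|\xi|^u.\qquad\square
$$

## 3. Local polynomial fits

Let $p<\infty$. Take the sites $G_n$, with $m=2^{nd}$ and $L:=n-r\ge0$.

Fix $0\le k\le L$ and $I\in\mathcal D_k$. The $m2^{-kd}$ sites in $I$ split into $2^{(L-k)d}$ disjoint translates of the grid
$$
2^{-k}\{0,1/\nu,\dots,(\nu-1)/\nu\}^d.
$$
Given data $y$, interpolate it on each translate by a polynomial of degree less than $\nu$ in each variable. Define $P_ky$ on $I$ as the average of these polynomials. For a function $g$, we write $P_kg$ for $P_k$ applied to its samples. The map $P_k$ is linear, and $P_kS=S$ for $S\in\mathcal S_k$.

Each Lagrange basis polynomial is a product of $d(\nu-1)$ linear factors, each bounded by $\nu$ on $I$. Each site occurs in exactly one translate. Hence, for $x\in I$,
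$$
P_ky(x)=\sum_{x_i\in I}w_i(x)y_i,\qquad |w_i(x)|\lesssim 2^{kd}/m,
$$
and therefore
$$
\sum_i|w_i(x)|\lesssim1,\qquad \sum_iw_i(x)^2\lesssim2^{kd}/m. \tag{4}
$$

Put $D_0=P_0$ and $D_k=P_k-P_{k-1}$ for $1\le k\le L$. By (4), $D_k\eta(x)$ is a centered Gaussian variable with variance $\lesssim2^{kd}\sigma^2/m$. A standard Gaussian $Z$ satisfies $(\mathbb E|Z|^u)^{1/u}\le\sqrt u$ for $u\ge2$. Fubini's theorem gives
$$
\big(\mathbb E\|D_k\eta\|_u^u\big)^{1/u}\lesssim2^{kd/2}\sqrt{u\sigma^2/m}\qquad(u\ge2), \tag{5}
$$
with a constant independent of $u$.

**Lemma 2.** *There is $B=B(s,p,d)$ such that every $f\in K$ satisfies $\sup|f|\le B$ and, for $0\le k\le L$ and $p\le v<\infty$,*
$$
\|f-P_kf\|_v\le B\,2^{-k(s-d/p+d/v)},\qquad \|D_kf\|_p\le B\,2^{-ks}.
$$

*Proof.* Restricting the integral that defines $K$ to $[t,4t]$ shows that $\omega_r(f,t)_p\le(4t)^s$ for $t\le1/4$, whatever $\tau$ is. By (J) there are $S_j\in\mathcal S_j$ with $\|f-S_j\|_p\lesssim2^{-js}$, where we take $S_0=S_1=0$. Define
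$$
[g]_k=\Big(\sum_{I\in\mathcal D_k}\sup_I|g|^p\Big)^{1/p}.
$$
This quantity is nondecreasing in $k$. By scaling and the equivalence of quasi-norms on a fixed space of polynomials, $[S]_j\lesssim2^{jd/p}\|S\|_p$ for $S\in\mathcal S_j$. Hence
$$
[S_j-S_{j-1}]_k\le[S_j-S_{j-1}]_j\lesssim2^{-j(s-d/p)}\qquad(j>k). \tag{6}
$$
The case $k=0$ shows that $S_j$ converges uniformly on $[0,1)^d$. The limit equals $f$ almost everywhere. It therefore equals $f$ everywhere, since both are continuous under limits from above in all coordinates.

Since $[\,\cdot\,]_k^{\min\{1,p\}}$ is subadditive, summing (6) gives
$$
[f-S_k]_k\lesssim2^{-k(s-d/p)}.
$$
For $k=0$ this says $\sup|f|\lesssim1$. Next, $f-P_kf=(f-S_k)-P_k(f-S_k)$, so (4) gives $[f-P_kf]_k\lesssim2^{-k(s-d/p)}$. The bound on $f-P_kf$ follows because $\|g\|_v\le2^{-kd/v}[g]_k$ for $v\ge p$. Its case $v=p$, together with (3) and $\|f\|_p\le1$, gives the bound on $D_kf$. $\square$

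## 4. Proof of the upper bound

**Reductions.** If $p=\infty$, then $K$ lies in the corresponding ball with $p=q+d/s$, which also satisfies the hypotheses. So assume $p<\infty$. For general $m$, use the largest grid $G_n$ with at most $m$ points and ignore the other observations. This changes $m$ by a factor less than $2^d$, so assume $m=2^{nd}$. If $n<r$, the estimator $0$ has error at most $B\lesssim m^{-\gamma}$. So assume $n\ge r$.

**The estimator.** Let
$$
\tilde f=\sum_{k=0}^L\operatorname{Sh}_{B2^{-ks}}(D_ky),
$$
and let $\hat f$ be $\tilde f$ clipped to $[-B,B]$. This is measurable, because each threshold $\lambda(y)$ has closed sublevel sets.

Put $e_k=\operatorname{Sh}_{B2^{-ks}}(D_kf+D_k\eta)-D_kf$, so that $\tilde f=P_Lf+\sum_ke_k$. Clipping does not increase the error. Lemma 2 with $v=\max\{p,q\}$ therefore gives
$$
\|f-\hat f\|_q\le\min\{2B,\ C_1m^{-\gamma}+W\},\qquad W:=\sum_{k=0}^L\|e_k\|_q. \tag{7}
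$$

**One scale.** The hypothesis on $q$ says that $d/(2s+d)<p/q$. Fix $\theta$ with
$$
\frac d{2s+d}<\theta<\min\Big\{1,\frac pq\Big\}.
$$
The left inequality means that $\beta:=\theta s-(1-\theta)d/2>0$. By the right inequality, we can fix $u_0\ge\max\{2,p,q\}$ such that $\theta/p+(1-\theta)/u\le1/q$ for all $u\ge u_0$.

For such $u$, Hölder's inequality on the unit cube gives both $\|e_k\|_q\le\|e_k\|_u$ and $\|e_k\|_q\le\|e_k\|_p^\theta\|e_k\|_u^{1-\theta}$. Since $\|D_kf\|_p\le B2^{-ks}$, Lemma 1 yields
$$
\|e_k\|_q\lesssim\min\big\{\|D_k\eta\|_u,\ 2^{-ks\theta}\|D_k\eta\|_u^{1-\theta}\big\}. \tag{8}
$$

**Summing the scales.** If $\sigma=0$, then $W=0$. Otherwise define $H>0$ by $H^{2s+d}=u\sigma^2/m$, and put $z_k=2^kH$. Then
$$
2^{kd/2}\sqrt{u\sigma^2/m}=H^sz_k^{d/2},\qquad 2^{-ks}=H^sz_k^{-s}.
$$
Take $u$-th moments in (8), using (5) and, for the second entry of the minimum, Jensen's inequality:
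$$
\big(\mathbb E\|e_k\|_q^u\big)^{1/u}\lesssim H^s\min\{z_k^{d/2},z_k^{-\beta}\}.
$$
The terms with $z_k\le1$ and those with $z_k>1$ form two geometric series, so
$$
\sum_k\min\{z_k^{d/2},z_k^{-\beta}\}\le\frac1{1-2^{-d/2}}+\frac1{1-2^{-\beta}}.
$$
Since $H^s=u^{s/(2s+d)}\varepsilon$, Minkowski's inequality gives
$$
(\mathbb EW^u)^{1/u}\le C_2\,u^{s/(2s+d)}\,\varepsilon\qquad(u\ge u_0), \tag{9}
$$
with $C_2$ depending only on $s,p,q,d$.

**Conclusion.** Inequality (2) follows from (7) and (9) with $u=u_0$. For (1), put $u=t^{2+d/s}$. If $u\ge u_0$, then (9) and Markov's inequality give
$$
\mathbb P(W>3C_2t\varepsilon)\le3^{-u}\le\exp(-t^{2+d/s}).
$$
By (7), this proves (1) for any $C>\max\{C_1,3C_2\}$. If $u<u_0$, then (1) is trivial once $C\ge\exp(u_0)$. This proves part (a). $\square$

## 5. Proof of the lower bound

Fix the sites, the estimator and $1\le q\le\infty$. Let $\Phi$ be the standard normal distribution function. For $\sigma>0$, the laws $Q=\mathcal N(\mu,\sigma^2\mathrm{Id})$ and $Q'=\mathcal N(\mu',\sigma^2\mathrm{Id})$ have overlap
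$$
\int\min\{dQ,dQ'\}=2\Phi\Big(-\frac{|\mu-\mu'|}{2\sigma}\Big), \tag{10}
$$
as one sees by splitting space along the hyperplane that bisects $\mu$ and $\mu'$.

**Bumps.** Fix a nonzero $\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$. Divide $\Omega$ into $N^d$ open cubes of side $h=1/N$. Let $n_I$ be the number of sites in the cube $I$, and let $\varphi_I(x)=\varphi((x-c_I)/h)$, where $c_I$ is the lower corner of $I$. Take a nonempty family $\mathcal J$ of these cubes, with union $U$ of volume $V$. For signs $a\in\{\pm1\}^{\mathcal J}$ put
$$
f_a=b\sum_{I\in\mathcal J}a_I\varphi_I,\qquad b=c_0h^sV^{-1/p}.
$$
The function $f_a$ is bounded by $b$, and its derivatives of order $r$ are $\lesssim bh^{-r}$. Also $\Delta_z^rf_a$ vanishes outside $r+1$ translates of $U$. Hence
$$
\|f_a\|_p\le bV^{1/p},\qquad \omega_r(f_a,t)_p\lesssim bV^{1/p}\min\{1,t/h\}^r.
$$
Since $0<s<r$, the Besov norm of $f_a$ is $\lesssim bV^{1/p}h^{-s}=c_0$. Fix $0<c_0\le2^{-1/2-1/p}$ so small that $f_a\in K$ for all $N$, $\mathcal J$ and $a$.

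**Lemma 3.** *If $n_Ib^2\le\sigma^2$ for every $I\in\mathcal J$, then*
$$
\max_a\mathbb E_a\|f_a-\hat f\|_q\gtrsim h^sV^{1/q-1/p},
$$
*where $\mathbb E_a$ denotes expectation when $f=f_a$.*

*Proof.* Suppose $a$ and $a'$ differ only at $I$. The means of the two data vectors are at distance at most $2b\sqrt{n_I}\le2\sigma$. By (10), the two laws have overlap at least $2\Phi(-1)>1/4$. If $\sigma=0$, they coincide. The triangle inequality now gives
$$
\mathbb E_a\|f_a-\hat f\|_{L_1(I)}+\mathbb E_{a'}\|f_{a'}-\hat f\|_{L_1(I)}\ge\tfrac14\|f_a-f_{a'}\|_{L_1(I)}=\tfrac12bh^d\|\varphi\|_1.
$$
Average over $a$ and sum over $I\in\mathcal J$. For some $a$ we get $\mathbb E_a\|f_a-\hat f\|_{L_1(U)}\ge\frac14bV\|\varphi\|_1$. Finally, $\|g\|_q\ge V^{1/q-1}\|g\|_{L_1(U)}$ by Hölder's inequality. $\square$

Call a cube *light* if $n_I\le2mh^d$. Since $\sum_In_I\le m$, at least half of the cubes are light.

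**The term $m^{-\gamma}$.** Take $N=\lceil(3m)^{1/d}\rceil$. Light cubes then contain no sites, so Lemma 3 applies to any nonempty family of them. One light cube has $V=h^d$ and gives the bound $h^{s-d/p+d/q}$. All light cubes together have $V\ge1/2$ and give $h^s$. The larger of these is $h^{d\gamma}\gtrsim m^{-\gamma}$.

**The term $\min\{1,\varepsilon\}$.** We may assume $\sigma>0$. Take $N=\lceil\varepsilon^{-1/s}\rceil$ and let $\mathcal J$ consist of all light cubes. Then $V\ge1/2$ and
$$
n_Ib^2\le2^{1+2/p}c_0^2\,mh^{2s+d}\le m\varepsilon^{(2s+d)/s}=\sigma^2.
$$
Lemma 3 gives a lower bound of order $h^s\ge2^{-s}\min\{1,\varepsilon\}$.

Averaging the two lower bounds proves part (b), and completes the proof of the theorem. $\square$

## 6. Complements

**The exponent $2+d/s$ is optimal.** Suppose (1) holds with right side $C\exp(-ct^\alpha)$, uniformly in $m$ and $\sigma$, for some estimators that may depend on $\sigma$. Fix $m$ with $Cm^{-\gamma}\le1/2$, and take $t=1/(2C\varepsilon)$.

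The constant functions $\pm1$ lie in $K$, and every estimate is at distance at least $1$ from one of them. By (10), for one of these two functions the error is at least $1$ with probability at least $\Phi(-\sqrt m/\sigma)$. Therefore
$$
\Phi(-\sqrt m/\sigma)\le C\exp(-ct^\alpha),\qquad m/\sigma^2=(2Ct)^{2+d/s}.
$$
Let $\sigma\to0$. Since $-\log\Phi(-x)\sim x^2/2$ as $x\to\infty$, we get $\alpha\le2+d/s$.

**Sub-Gaussian noise.** The law of the noise enters the upper bound only through (5). Suppose the $\eta_i$ are independent and $\mathbb E\exp(z\eta_i)\le\exp(z^2\sigma^2/2)$ for all real $z$. By (4), $D_k\eta(x)$ is then sub-Gaussian with variance proxy $\lesssim2^{kd}\sigma^2/m$, so (5) holds. Part (a) thus covers the extension in [5, Remark 1] as well.

**Implementation.** The estimator needs a valid value of the constant $B$ in Lemma 2, whereas that of [5] needs $\sigma$. Thresholding functions pointwise is only a convenience. An element of $\mathcal S_k$ is determined by its values on $G_{k+r}$. By scaling, its $L_p$ and $L_q$ norms are equivalent to those for the uniform probability measure on that grid, uniformly in $k$. Lemma 1 and (5) hold for this measure too. So, after enlarging $B$, one may shrink the finite vector of values of $D_ky$ on $G_{k+r}$ and interpolate the result. The proof is the same.
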